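\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\Sph{\mathbb{S}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{prob}[theo]{Problem}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exa}[theo]{Example}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Str}{Stress}

\begin{document}
\title{Bipartite rigidity without genericity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kalai, Nevo, and Novik proved that a generic $(2,2)$-embedding of a planar
bipartite graph is stress free, and they asked what happens in special
position. We show that genericity can be replaced by embeddedness: a bipartite
graph whose sides lie on two skew lines in $\R^3$ is stress free as soon as it
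lies on an embedded sphere, and an embedded quadrangulated surface of any genus
is infinitesimally $(2,2)$-rigid. The underlying bound on stresses holds for
balanced complexes of every dimension. We also prove bipartite analogs of the
theorems of Cauchy, Dehn, and Alexandrov. Finally, we show that the number of
rank two completions of a matrix given on a maximal planar bipartite graph is
Crapo's $\beta$-invariant of the associated planar map, unless the data satisfy
one of an explicit list of relations.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Three facts on triangulated spheres}

The rigidity theory of triangulated $2$-spheres in $\R^3$ rests on the following
results; see \cite{Gluck,Pak,Connelly}.

\begin{prop}[Gluck]\label{p:gluck}
A generic triangulated sphere is stress free and infinitesimally rigid.
\end{prop}

\begin{prop}[Dehn, Cauchy, Alexandrov]\label{p:cauchy}
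The boundary of a simplicial convex polytope is stress free. Among convex
polytopes of its combinatorial type, it is determined up to congruence by its
edge lengths. Every polyhedral metric of nonnegative curvature on the sphere is
realized by a possibly degenerate convex polytope.
\end{prop}

\begin{prop}[Bricard, Connelly]\label{p:connelly}
There are flexible triangulated spheres, and some of them are embedded.
\end{prop}

Kalai, Nevo, and Novik \cite{KNN} found a bipartite counterpart of the first
result. At the end of their Section~4 they ask whether the theorems of Dehn and
Alexandrov have counterparts as well, and what becomes of the examples of
Bricard and Connelly. We answer both questions.

\subsection{Bipartite rigidity of embedded surfaces}

Throughout, $G=(A\uplus B,E)$ is a simple bipartite graph with $N$ vertices and
$|A|,|B|\geq 2$. A \emph{$(2,2)$-embedding} is a map $\phi:A\uplus B\to\R^2$.
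A \emph{stress} of $\phi$ is a vector $w\in\R^E$ with
\[
\sum_{v\,:\,uv\in E} w_{uv}\,\phi(v)=0\qquad\text{for every vertex }u.
\]
The space $\Str(G,\phi)$ of stresses is the left kernel of the \emph{rigidity
matrix} $R(G,\phi)$, which is the Jacobian matrix of the map
$\phi\mapsto(\langle\phi(a),\phi(b)\rangle)_{ab\in E}$. The embedding is
\emph{stress free} if $\Str(G,\phi)=0$. It is (infinitesimally)
\emph{$(2,2)$-rigid} if $R(G,\phi)$ has the same kernel as $R(K_{A,B},\phi)$.

\begin{theo}[{Kalai--Nevo--Novik \cite[Theorem 1.5]{KNN}}]\label{t:KNN}
If $G$ is planar, then its generic $(2,2)$-embeddings are stress free. If $G$
is maximal planar bipartite, then they are also $(2,2)$-rigid.
\end{theo}

For $t:A\uplus B\to\R$ put $\phi_t(v)=(1,t_v)$. The rank of $R(G,\phi)$ does
not change if we rescale a vector or apply an invertible linear map to one
side. So for embeddings without zero vectors it is enough to consider
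$\phi_t$. Suppose that $t$ is injective on each side. Place $a\in A$ at
$(t_a,0,0)$ and $b\in B$ at $(0,t_b,1)$, and draw the edges as segments. The
two sides lie on skew lines, so we obtain an embedded copy $G_t\subset\R^3$
of $G$. The stresses of $\phi_t$ are exactly the classical stresses of the bar
framework $G_t$.

Our first result needs neither genericity nor convexity.

\begin{theo}\label{t:surface}
Let $t$ be injective on each side, and suppose that $G_t$ lies on a
topologically embedded closed connected surface $\Sigma\subset\R^3$ of genus $g$.
\begin{enumerate}
\item[1.] We have $\dim\Str(G,\phi_t)\leq 4g$. In particular, if $\Sigma$ is a
sphere, then $\phi_t$ is stress free.
\item[2.] If $G_t$ cuts $\Sigma$ into discs bounded by $4$-cycles, then
$\phi_t$ is $(2,2)$-rigid.
\end{enumerate}
Moreover, for every planar $G$ the sides can be numbered $1,\dots,|A|$ and
$1,\dots,|B|$ so that, with $t$ this numbering, $G_t$ lies on an embedded sphere.
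\end{theo}

One stress free embedding makes the generic embeddings stress free, so
Theorem~\ref{t:surface} contains Theorem~\ref{t:KNN}. It also shows that
Connelly's embedded spheres have no bipartite analog. Bricard's octahedra do
have one, see Example~\ref{e:cube}.

Part 1 extends to all dimensions. Let $K$ be a balanced simplicial complex of
dimension $d\geq1$ with color classes $V_0,\dots,V_d$, and let $t$ be a real
function on the vertices that is injective on each class. A \emph{stress} of
$(K,t)$ is a function $w$ on the $d$-faces such that
\begin{equation}\label{e:highstress}
\sum_{v\,:\,\rho\cup v\text{ is a $d$-face}} w(\rho\cup v)\,(1,t_v)=0
\qquad\text{for every $(d-1)$-face }\rho .
\end{equation}
These are the dependencies among the rows of the matrix $M(K,2)$ of
\cite[Section 8]{KNN}, evaluated at $\theta_v=(1,t_v)$. Identify $\R^{2d+1}$
with $\{(x_0,y_0,\dots,x_d,y_d):\sum x_i=1\}$. Place $v\in V_i$ at the point
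with $(x_i,y_i)=(1,t_v)$ and all other coordinates zero. This gives a linearly
embedded copy $K_t$ of $K$.

\begin{theo}\label{t:complex}
If $K_t$ lies on a topologically embedded closed $2d$-manifold
$\Sigma\subset\R^{2d+1}$, then
\[
\dim\Str(K,t)\leq 2^d\dim H_d(\Sigma;\R).
\]
In particular, if $\Sigma$ is a sphere, then $(K,t)$ is stress free.
\end{theo}

\subsection{Bipartite analogs of the theorems of Cauchy, Dehn, and Alexandrov}

A \emph{quadrangulation} is a connected simple bipartite graph drawn on the
oriented $2$-sphere so that every face is bounded by a $4$-cycle. These are the
maximal planar bipartite graphs \cite[Lemmas 4.2 and 4.3]{KNN}. We write
$f=(a,b,a',b')$ if these are the vertices of the face $f$ in counterclockwise
order and $a,a'\in A$. Thus every face has two such names. We fix an
\emph{outer face}
\[
f_0=(a_0,b_1,a_1,b_0)
\]
and call the other faces \emph{inner}.

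The diagonals $aa'$ of the faces form a plane multigraph $G_A$ on $A$, and the
diagonals $bb'$ form its dual $G_B$. A \emph{bipolar orientation} of $G_A$ is an
acyclic orientation whose only source is $a_0$ and whose only sink is $a_1$. Let
$\beta(G)$ be the number of these orientations. By Greene and Zaslavsky
\cite{GZ}, it is Crapo's $\beta$-invariant of $G_A$.

The role of edge lengths is played by a \emph{weighting} $m=(m_{ab})_{ab\in E}$
with nonzero values in a field. A \emph{realization} of $m$ is an embedding
$\phi$, over that field or an extension, with
$\langle\phi(a),\phi(b)\rangle=m_{ab}$ on all edges; the pairing is always
bilinear. Two embeddings are \emph{congruent} if one is obtained from the other
by applying an invertible matrix to side $A$ and its inverse transpose to side
$B$. A \emph{completion} of $m$ is an $A\times B$ matrix of rank at most two
that agrees with $m$ on $E$. For a directed cycle $C=a^1b^1\cdots a^rb^r$ put
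\[
\chi_C(m)=\prod_{i=1}^r \frac{m_{a^ib^i}}{m_{a^{i+1}b^i}}
\quad(a^{r+1}=a^1);
\qquad\text{in particular,}\qquad
\chi_f(m)=\frac{m_{ab}\,m_{a'b'}}{m_{a'b}\,m_{ab'}} .
\]
If $\chi_{f_0}(m)\neq1$, then every completion has rank exactly two, and the
completions correspond bijectively to the congruence classes of realizations.

\begin{defi}
A weighting $m$ is \emph{convex} if its values are positive reals and
$\chi_f(m)>1$ for every inner face $f$.
\end{defi}

\begin{theo}\label{t:convex}
Let $m$ be a convex weighting of a quadrangulation $G$.
\begin{enumerate}
\item[1.] Every complex completion $M$ of $m$ has positive real entries.
Directing the edges of $G_A$ by increasing $M_{ab_1}/M_{ab_0}$ gives a bipolar
orientation $O(M)$.
\item[2.] {\rm (Dehn)} Every realization of $m$ is stress free and $(2,2)$-rigid.
\item[3.] {\rm (Cauchy, Alexandrov)} For every bipolar orientation $O$ there is
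exactly one completion $M$ with $O(M)=O$.
\end{enumerate}
\end{theo}

In this language, Theorem~\ref{t:KNN} says that a generic weighting of a
quadrangulation has a finite, nonzero number of complex completions. Our last
result determines this number and makes the word ``generic'' explicit.

\begin{theo}\label{t:count}
Let $m$ be a weighting of a quadrangulation $G$ over an algebraically closed
field of any characteristic. If $\chi_C(m)\neq1$ for every cycle $C$, then $m$
has exactly $\beta(G)$ completions, counted with multiplicity. A completion has
multiplicity one if and only if its realizations are stress free.
\end{theo}

\subsection{Earlier work}

The link between rigidity and matrix completion is due to Singer and Cucuringu
\cite{SC}. After \cite{KNN}, Bernstein \cite{Bernstein} characterized the
generically $(2,2)$-stress free graphs, and Bernstein, Blekherman, and Sinn
\cite{BBS} studied real completions of generic data, including planar patterns.

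The proof of Theorem~\ref{t:complex} turns a stress into a cycle in a deleted
product. The closest earlier construction is that of Adiprasito and Hakavuori
\cite{AH}, who, continuing \cite{Adiprasito}, express products of stresses
through linking numbers and the van Kampen obstruction. Their face bounds use
anisotropy for generic parameters in characteristic two. We use real positivity
instead, which is why no genericity is needed. The weights $t_v-t_u$, summed
over ordered pairs, also occur in OpenAI's proof of the Zarankiewicz conjecture
\cite{OpenAI}.

Rectangle tilings, electrical networks, and bipolar orientations are related by
classical results \cite{BSST,FOR}. Tilings with prescribed areas were studied by
Wimer, Koren, and Cederbaum \cite{WKC}, and for general densities by Felsner
\cite{Felsner}. The bijectivity in Lemma~\ref{l:diffeo} below is essentially a
case of Felsner's theorem. The closest relative of Theorem~\ref{t:convex} is the
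theorem of Abrams and Kenyon \cite{AK} that harmonic functions with prescribed
edge energies are real and are indexed by acyclic orientations. For planar
graphs, their equations are a limit of ours as all $\chi_f$ tend to $1$. The
main new step here is the Reality Lemma (Lemma~\ref{l:reality}).

Upper bounds on numbers of classical realizations in terms of orientations
appear in \cite{BES}. The valuation argument for Theorem~\ref{t:count} follows
the proof of the bellows conjecture in \cite{CSW}. The cycle condition is
analogous to the zero-sum cycles of \cite{GGLS}.

Section~\ref{s:prelim} collects the facts on quadrangulations that we need.
Theorems~\ref{t:surface} and~\ref{t:complex} are proved in
Section~\ref{s:embedded}. In Section~\ref{s:stress} we describe the stresses of a
quadrangulation in special position. Theorem~\ref{t:convex} is proved in
Section~\ref{s:convex}, and Theorem~\ref{t:count} in Section~\ref{s:count}.

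\section{Preliminaries on quadrangulations and bipolar orientations}\label{s:prelim}

We first record a criterion for rigidity. For a $2\times2$ matrix $Y$, the
velocities $Y\phi(a)$ and $-Y^{T}\phi(b)$ lie in the kernel of
$R(K_{A,B},\phi)$. If the vectors $\phi(a)$ span the plane, these \emph{trivial
motions} form a $4$-dimensional space. In that case
\begin{equation}\label{e:rigid}
\rank R(G,\phi)\geq 2N-4\quad\Longrightarrow\quad\phi\text{ is $(2,2)$-rigid.}
\end{equation}

In the rest of this section $G$ is a quadrangulation. It has $2N-4$ edges and
$N-2$ faces, and every edge lies on an inner face. For $f=(a,b,a',b')$ and a
function $x$ on the vertices, put
\[
\partial f=ab-a'b+a'b'-ab'\in\R^E,\qquad
\alpha_f(x)=(x_{a'}-x_a)(x_{b'}-x_b).
\]
Neither depends on which name of $f$ is used.

\begin{lem}\label{l:faces}\quad
\begin{enumerate}
\item[1.] For all $x$ and $m$, $\sum_f\alpha_f(x)=0$ and $\prod_f\chi_f(m)=1$.
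Also, $\chi_C(m)$ is the product of $\chi_f(m)$ over the faces to the left of $C$.
\item[2.] A vector $w\in\R^E$ has sum zero at every vertex if and only if
$w=\sum_f h_f\,\partial f$ for some $h$. This $h$ is unique up to an additive
constant.
\item[3.] If two positive weightings $m,m'$ have the same $\chi_f$ on all inner
faces, then $m'_{ab}=\lambda_a\lambda_b m_{ab}$ for some positive $\lambda_v$.
\end{enumerate}
\end{lem}

\begin{proof}
Direct all edges from $A$ to $B$. Then $\partial f$ is the cellular boundary of
$f$. Hence $\sum_f\partial f=0$, and $C$ is the sum of $\partial f$ over the
faces to its left. Evaluating on $ab\mapsto x_ax_b$, and multiplicatively on
$m$, gives Part~1. Part~2 expresses $H_1(\Sph^2)=0$ and $H_2(\Sph^2)=\R$. In
Part~3, $\log(m'/m)$ is a cocycle, and hence a coboundary.
\end{proof}

\begin{defi}
A \emph{tiling} is a function $t:A\uplus B\to\R$ with $t_{a_0}=t_{b_0}=0$,
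$t_{a_1}=t_{b_1}=1$, and $\alpha_f(t)>0$ for all inner faces $f$. We denote the
set of tilings by $X\subseteq\R^{N-4}$.
\end{defi}

Note that $\alpha_{f_0}(t)=-1$ for every tiling. The next lemma is standard,
see \cite{FOR}; we prove it in order to fix the signs.

\begin{lem}\label{l:tilings}
Every tiling takes values in $[0,1]$, and directing the edges of $G_A$ by
increasing $t$ gives a bipolar orientation. The tilings that give a prescribed
bipolar orientation $O$ form a nonempty open convex set $X_O$. This set contains
a tiling whose values on each side are distinct and equally spaced. Finally,
$\beta(G)\geq1$.
\end{lem}

\begin{proof}
The edges of both $G_A$ and $G_B$ are indexed by the faces of $G$. Let $O$ be an
orientation of $G_A$ in which $f_0$ is directed $a_0\to a_1$. Define an
orientation $O^*$ of $G_B$ by directing $f_0$ as $b_0\to b_1$, and by the rule
\begin{equation}\label{e:dual}
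b\to b'\iff a\to a'
\end{equation}
on the inner faces $(a,b,a',b')$. Let $\widehat O$ and $\widehat{O^*}$ be
obtained by reversing $f_0$. The pairs $(\widehat O,O^*)$ and
$(O,\widehat{O^*})$ satisfy \eqref{e:dual} on all faces, so they are pairs of
dual plane digraphs. In such a pair, one digraph is acyclic if and only if the
other is strongly connected.

An acyclic $O$ is bipolar if and only if $\widehat O$ is strongly connected.
Indeed, if $O$ is bipolar, then every edge other than $f_0$ lies on a directed
path from $a_0$ to $a_1$, which the reversed edge closes to a directed cycle.
Conversely, if $\widehat O$ is strongly connected, then only $a_0$ can be a
source of $O$ and only $a_1$ can be a sink. The same holds for $O^*$. Hence the
following are equivalent: $O$ is bipolar; $O$ and $O^*$ are both acyclic; $O^*$
is bipolar with poles $b_0,b_1$.

A function with the prescribed four values is a tiling exactly when it strictly
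increases along $O$ and $O^*$ for some $O$. Both orientations are then acyclic,
and so bipolar. Hence the values lie in $[0,1]$, and $X_O$ is defined by strict
linear inequalities. For bipolar $O$, linear extensions of $O$ and $O^*$ give
the equally spaced tiling.

Finally, $G_A$ is connected and loopless, and each of its faces is bounded by a
cycle, namely the one through the neighbors of a vertex of $B$. So $G_A$ has no
cut vertex. Such a graph has a bipolar orientation for any two adjacent poles
\cite{FOR}.
\end{proof}

\section{Embedded surfaces and balanced complexes}\label{s:embedded}

In this section we prove Theorems~\ref{t:complex} and~\ref{t:surface}. Homology
has real coefficients. We write a $d$-face of $K$ as
$\sigma=(\sigma_0,\dots,\sigma_d)$ with $\sigma_i\in V_i$, and orient it by this
order. We extend chains by zero to $V_0\times\dots\times V_d$. A $d$-chain is
then a cycle if and only if summing it over any one coordinate gives zero.

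For $I\subseteq\{0,\dots,d\}$ put
$(t^Iw)(\sigma)=w(\sigma)\prod_{i\in I}t_{\sigma_i}$. If $w$ is a stress, then
every $t^Iw$ is a cycle by \eqref{e:highstress}. Therefore
\begin{equation}\label{e:cw}
\begin{split}
c(w)&:=\sum_{\sigma,\tau}w(\sigma)w(\tau)
\prod_{i=0}^d(t_{\tau_i}-t_{\sigma_i})\;\sigma\times\tau\\
&\phantom{:}=\sum_{I}(-1)^{|I|}\,(t^Iw)\times(t^{I^c}w)
\end{split}
\end{equation}
is a $2d$-cycle in $K_t\times K_t$. By the first expression, it involves only
pairs of disjoint faces. So we may apply to it the Gauss map
$\gamma(p,q)=(q-p)/\|q-p\|\in\Sph^{2d}$.

\begin{lem}[Degree Lemma]\label{l:degree}
If $w$ is a nonzero stress, then $\gamma_*[c(w)]\neq0$ in $H_{2d}(\Sph^{2d})$.
\end{lem}

\begin{proof}
We count the preimages of the direction $u=(0,1,\dots,0,1)$. Let $\sigma,\tau$
be disjoint $d$-faces, and put $\delta_i=t_{\tau_i}-t_{\sigma_i}$. Let
$p\in\sigma$ and $q\in\tau$ have barycentric coordinates $\lambda$ and $\mu$.
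Then $q-p=ru$ if and only if
\begin{equation}\label{e:preimage}
\lambda=\mu\qquad\text{and}\qquad\lambda_i\delta_i=r\quad\text{for all }i.
\end{equation}
A solution with $r>0$ exists only if all $\delta_i>0$. In that case
\eqref{e:preimage} has exactly one solution, even if $p,q$ range over the affine
hulls and $r$ over $\R$. It has $r=(\sum_i 1/\delta_i)^{-1}$, and it is interior
to $\sigma\times\tau$.

So, when all $\delta_i>0$, the affine map $(\lambda,\mu)\mapsto q-p \bmod \R u$
between $2d$-dimensional spaces has a unique zero, and hence is an isomorphism.
The local degree of $\gamma$ at the solution is the sign of its determinant.
This determinant is a continuous function of the numbers
$t_{\sigma_i},t_{\tau_i}$, and it does not vanish on the convex set where all
$\delta_i>0$. Thus all local degrees are equal. Writing $s_+=\max(s,0)$, we
conclude that $\gamma_*[c(w)]$ is $\pm Q$ times the fundamental class, where
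\[
Q=\sum_{\sigma,\tau}w(\sigma)w(\tau)\prod_{i=0}^d(t_{\tau_i}-t_{\sigma_i})_+ .
\]

Choose $T$ smaller than all values of $t$. Then
\[
(t_{\tau_i}-t_{\sigma_i})_+=(t_{\tau_i}-T)
-\int_T^\infty \mathbf 1[\xi<t_{\sigma_i}]\,\mathbf 1[\xi<t_{\tau_i}]\,d\xi .
\]
Substitute this into $Q$ and expand the product. A term containing the factor
$t_{\tau_i}-T$ depends on $\sigma_i$ only through $w(\sigma)$, so it disappears
on summing over $\sigma_i$. What remains is
\[
Q=(-1)^{d+1}\int_{[T,\infty)^{d+1}}F(\xi)^2\,d\xi,
\qquad
F(\xi)=\sum_{\sigma\,:\,t_{\sigma_i}>\xi_i\text{ for all }i}w(\sigma).
\]
Let $\sigma$ maximize $\sum_i t_{\sigma_i}$ on the support of $w$. Since $t$ is
injective on each class, $F(\xi)=w(\sigma)\neq0$ whenever every $\xi_i$ is
slightly smaller than $t_{\sigma_i}$. Hence $Q\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:complex}]
Let $D\subset\Sigma\times\Sigma$ be the diagonal and $\widetilde\Sigma$ its
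complement. A closed hypersurface of Euclidean space is orientable. So
Poincar\'e--Lefschetz duality identifies the map
\[
H_{2d+1}(\Sigma\times\Sigma)\longrightarrow
H_{2d+1}(\Sigma\times\Sigma,\widetilde\Sigma)
\]
with the restriction $H^{2d-1}(\Sigma\times\Sigma)\to H^{2d-1}(D)$; see
\cite[Section VI.8]{Bredon} for both facts. The restriction is onto, because $D$
is a retract of $\Sigma\times\Sigma$. By the exact sequence of the pair,
$H_{2d}(\widetilde\Sigma)\to H_{2d}(\Sigma\times\Sigma)$ is injective.

It suffices to show that the linear map
\[
\Str(K,t)\longrightarrow H_d(\Sigma)^{2^d},\qquad
w\longmapsto\big([t^Iw]\big)_{I\subseteq\{1,\dots,d\}},
\]
is injective. Let $w$ be in its kernel. In each term of the second sum in
\eqref{e:cw}, one of $I,I^c$ omits $0$, so one factor bounds in $\Sigma$. Hence
$c(w)$ bounds in $\Sigma\times\Sigma$, and therefore in $\widetilde\Sigma$. The
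Gauss map is defined on all of $\widetilde\Sigma$, so $\gamma_*[c(w)]=0$. By the
Degree Lemma, $w=0$.
\end{proof}

The next lemma plays the role of Steinitz's theorem.

\begin{lem}\label{l:steinitz}
Let $G$ be a quadrangulation and $t$ a tiling that is injective on each side.
Then $G_t$ lies on an embedded sphere.
\end{lem}

\begin{proof}
For $f=(a,b,a',b')$, let $R_f$ be the axis-parallel rectangle with opposite
corners $(t_a,t_b)$ and $(t_{a'},t_{b'})$. Take $\xi,\eta\in(0,1)$ different
from all values of $t$, and put $x_a=\mathbf 1[t_a>\xi]$ and
$x_b=\mathbf 1[t_b>\eta]$. Then $\alpha_{f_0}(x)=-1$. For an inner face,
$\alpha_f(x)$ is $1$ if $(\xi,\eta)\in R_f$ and $0$ otherwise. By
Lemma~\ref{l:faces}, the rectangles of the inner faces tile the unit square. For
every edge $ab$, the point $(t_a,t_b)$ is a corner of one of these rectangles,
and so it is interior to none of them.

Let $T_f$ be the tetrahedron spanned by the vertices of $f$ in $G_t$. A point of
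$\R^3$ at height $0<z<1$ is uniquely of the form $((1-z)\xi,z\eta,z)$. It is
interior to $T_f$ if and only if $(\xi,\eta)$ is interior to $R_f$, and it lies
on the edge $ab$ if and only if $(\xi,\eta)=(t_a,t_b)$. Hence the interiors of
the tetrahedra of the inner faces are disjoint from each other and from $G_t$.

Fill each inner face $f$ with the cone from an interior point of $T_f$. All
these cones lie in $T_{f_0}$. Fill $f_0$ with the disc formed by two triangles
of $\partial T_{f_0}$, with its interior pushed outside $T_{f_0}$. The union of
these discs is an embedded sphere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:surface}]
Part 1 is the case $d=1$ of Theorem~\ref{t:complex}, in the coordinates
$(y_0,y_1,x_1)$. In Part~2, Euler's formula gives $|E|=2N-4+4g$. So
$\rank R(G,\phi_t)\geq 2N-4$ by Part~1, and \eqref{e:rigid} applies.

For the last assertion, add edges to make $G$ a quadrangulation. Take an equally
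spaced tiling from Lemma~\ref{l:tilings} and apply Lemma~\ref{l:steinitz}.
Rescaling the values on each side to $1,2,\dots$ changes $G_t$ by an affine
automorphism of $\R^3$.
\end{proof}

\section{Stresses of planar quadrangulations}\label{s:stress}

We now describe the stresses of a quadrangulation $G$ for an arbitrary function
$t$, which may have repeated values. The following is a bipartite form of
Maxwell's correspondence between stresses and liftings.

\begin{lem}[Lifting Lemma]\label{l:lifting}
The vector $\sum_f h_f\,\partial f$ is a stress of $\phi_t$ if and only if there
is a function $y:A\to\R$ such that
\begin{align}
y_{a'}-y_a&=h_f\,(t_{a'}-t_a)&&\text{for all faces }f=(a,b,a',b'),\label{e:pot}\\
\sum_{f=(a,b,a',b')}h_f\,(t_{b'}-t_b)&=0&&\text{for each fixed }a\in A.\label{e:flow}
\end{align}
All stresses arise in this way, and every such $h$ satisfies
\begin{equation}\label{e:energy}
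\sum_f h_f^2\,\alpha_f(t)=0 .
\end{equation}
\end{lem}

\begin{proof}
The first coordinates of the equilibrium equations say that $w$ has sum zero at
every vertex. By Lemma~\ref{l:faces}, this means $w=\sum h_f\,\partial f$. The
second coordinate at $a$ is then \eqref{e:flow}. The second coordinate at $b$
says that $h_f(t_{a'}-t_a)$ sums to zero over the faces $f=(a,b,a',b')$ with
this $b$. The corresponding directed edges $a\to a'$ form the boundary of the
face of $G_A$ that contains $b$. These boundaries span the cycle space of $G_A$,
so the equations at $B$ are equivalent to the existence of $y$.

Now multiply \eqref{e:flow} by $-y_a$ and sum over $a$. Each face occurs under
both of its names, and contributes
$h_f(t_{b'}-t_b)(y_{a'}-y_a)=h_f^2\alpha_f(t)$.
\end{proof}

\begin{prop}\label{p:signs}
Suppose that $\alpha_f(t)$ is positive on $p$ faces and negative on the
remaining $q$ faces. Then $\dim\Str(G,\phi_t)\leq\min(p,q)-1$. In particular,
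$\phi_t$ is stress free for every tiling $t$.
\end{prop}

\begin{proof}
The vectors $h$ of the Lifting Lemma form a space of dimension
$\dim\Str(G,\phi_t)+1$. By \eqref{e:energy}, such a vector is zero if it
vanishes on all positive faces, or on all negative faces.
\end{proof}

The Lifting Lemma also locates the embeddings at which infinitesimal rigidity
fails.

\begin{prop}\label{p:trees}
Suppose that $t_a\neq t_{a'}$ on every face, and put
$\kappa_f=(t_{b'}-t_b)/(t_{a'}-t_a)$. Then $\phi_t$ has a nonzero stress if and
only if
\[
\sum_{T}\ \prod_{f\in T\setminus\{f_0\}}\kappa_f=0,
\]
where $T$ ranges over the spanning trees of $G_A$ that contain $f_0$.
\end{prop}

\begin{proof}
Let $L$ be the Laplacian of $G_A$ with weights $\kappa_f$. Here \eqref{e:pot}
determines $h$ from $y$, and \eqref{e:flow} becomes $Ly=0$. The constant vectors
$h$ correspond to the span of $1$ and $t|_A$. Thus $\Str(G,\phi_t)$ is
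isomorphic to the space of $y\in\ker L$ with $y_{a_0}=y_{a_1}=0$.

Since $L$ is symmetric, $Ly$ is always orthogonal to $1$ and $t|_A$. So $Ly=0$
as soon as $Ly$ vanishes outside $\{a_0,a_1\}$. Hence a nonzero stress exists if
and only if the principal minor of $L$ on $A\setminus\{a_0,a_1\}$ is zero. By
the matrix-tree theorem for $G_A/f_0$, this minor is the displayed sum.
\end{proof}

\section{Convex weightings}\label{s:convex}

In this section we prove Theorem~\ref{t:convex}. For $(t,c)\in X\times(0,\infty)$
define an embedding by
\[
\psi_{t,c}(a)=(1,t_a),\qquad\psi_{t,c}(b)=(1,c\,t_b).
\]
It realizes the positive weighting $1+ct_at_b$. We write $\chi_f(\phi)$ for the
value of $\chi_f$ on the weighting realized by $\phi$. A direct computation gives
\begin{equation}\label{e:chi}
\chi_f(\psi_{t,c})=1+\frac{c\,\alpha_f(t)}{(1+ct_{a'}t_b)(1+ct_at_{b'})},
\qquad \chi_{f_0}(\psi_{t,c})=\frac1{1+c}.
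\end{equation}
So this weighting is convex. The embedding $\psi_{t,c}$ has the same stresses as
$\phi_t$, and hence is stress free by Proposition~\ref{p:signs}.

Conversely, let $\phi$ be a complex realization of a weighting with
$\chi_f\neq1$ for all $f$. Let $z_a\in\C P^1$ be the line spanned by $\phi(a)$,
and let $z_b$ be the line annihilated by $\phi(b)$. We identify the line spanned
by $(1,z)$ with $z$. The four points of each face are distinct, and
\begin{equation}\label{e:cr}
\chi_f(\phi)=\frac{(z_a-z_b)(z_{a'}-z_{b'})}{(z_{a'}-z_b)(z_a-z_{b'})}.
\end{equation}
A congruence moves all the points $z_v$ by one M\"obius transformation. Use it
to arrange that $(z_{a_0},z_{a_1},z_{b_0})=(0,1,\infty)$, and set
\begin{equation}\label{e:normal}
c=\frac1{\chi_{f_0}(\phi)}-1,\qquad t_a=z_a,\qquad t_b=-\frac1{c\,z_b}.
\end{equation}
By \eqref{e:cr}, $z_{b_1}=-1/c$. So $t_{a_0}=t_{b_0}=0$ and $t_{a_1}=t_{b_1}=1$.
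We call $(t,c)$ the \emph{normal form} of $\phi$. If all $t_v$ are finite, then
$\phi$ is congruent to an embedding $v\mapsto\lambda_v\psi_{t,c}(v)$, with
$\psi_{t,c}$ given by the same formula as above.

The next proof is a count of sign changes, in the spirit of Cauchy's.

\begin{lem}[Reality Lemma]\label{l:reality}
The normal form of a complex realization of a convex weighting belongs to
$X\times(0,\infty)$.
\end{lem}

\begin{proof}
By Lemma~\ref{l:faces} we have $0<\chi_{f_0}<1$, so $c>0$. Regard $\C P^1$ as a
round sphere in $\R^3$. As $\chi_f$ is real, the four points of $f$ lie on a
circle. A M\"obius transformation sending $(z_b,z_{a'},z_{b'})$ to
$(0,1,\infty)$ sends $z_a$ to $\chi_f>0$. Hence the circle contains disjoint
closed arcs $I_f$, with ends $z_a,z_{a'}$, and $J_f$, with ends $z_b,z_{b'}$. If
$f$ is inner, then the cyclic order is $z_b,z_{a'},z_a,z_{b'}$, and so the
chords $z_az_b$ and $z_{a'}z_{b'}$ cross.

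\smallskip\noindent{\bf Step 1:} counting signs.
Let $\ell$ be an affine function on $\R^3$ that vanishes at no $z_v$, and put
$x_v=\mathbf 1[\ell(z_v)>0]$. Say that $\ell$ \emph{cuts} $f$ if
$\alpha_f(x)\neq0$. If $\alpha_f(x)=1$, then $\ell$ separates $\{z_a,z_b\}$ from
$\{z_{a'},z_{b'}\}$. For an inner face this is impossible, since the chords
cross. As $\sum_f\alpha_f(x)=0$, we obtain:
\begin{equation}\label{e:cut}
\text{if $\ell$ cuts an inner face, it separates }
\{z_{a_0},z_{b_1}\}\text{ from }\{z_{a_1},z_{b_0}\}.
\end{equation}

\smallskip\noindent{\bf Step 2:} all points lie on one circle.
Let $f$ be an inner face. Let $n$ and $n_0$ be nonzero affine functions
vanishing on the planes of $f$ and $f_0$, respectively. The functions that cut
$f$ form a nonempty open subset of a $4$-dimensional space. Choose one of them,
$\ell$, outside the span of $n$ and $n_0$. For all but finitely many $r\in\R$,
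the function $\ell+rn$ also cuts $f$. By \eqref{e:cut}, its signs at
$z_{a_0},z_{b_1},z_{a_1},z_{b_0}$ are $(+,+,-,-)$ or $(-,-,+,+)$.

Suppose that $n$ is nonzero at one of these four points. The sign at that point
changes at some $r=r_0$, and so all four signs change at $r_0$. Then $\ell+r_0n$
vanishes at all four points and is a multiple of $n_0$, contrary to the choice of
$\ell$. Hence $f$ and $f_0$ lie on the same circle $\Gamma$.

\smallskip\noindent{\bf Step 3:} the two sides lie on disjoint arcs.
Let $f$ be inner, and take $u\in I_f$ and $u'\in J_f$ different from all $z_v$.
An affine function that vanishes on $\Gamma$ exactly at $u,u'$ cuts $f$. By
\eqref{e:cut}, it changes sign on $I_{f_0}$ and on $J_{f_0}$. So one of $u,u'$
lies in $I_{f_0}$ and the other in $J_{f_0}$. These two arcs are closed and
disjoint, while $I_f$ and $J_f$ are connected. Hence $I_f$ is contained in one
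of them and $J_f$ in the other. Thus every edge of $G$ has one end in $I_{f_0}$
and the other in $J_{f_0}$. Since $G$ is connected, all $z_a$ lie in $I_{f_0}$
and all $z_b$ lie in $J_{f_0}$.

\smallskip
In the normalization \eqref{e:normal} we have $I_{f_0}=[0,1]$ and
$J_{f_0}=[-\infty,-1/c]$. So all $t_v$ lie in $[0,1]$. Now the identity
\eqref{e:chi} shows that $\alpha_f(t)>0$ on the inner faces.
\end{proof}

\begin{lem}\label{l:diffeo}
For every bipolar orientation $O$, the map
\[
\Psi:X_O\times(0,\infty)\longrightarrow(0,\infty)^{N-3},\qquad
(t,c)\longmapsto\big(\log\chi_f(\psi_{t,c})\big)_{f\neq f_0},
\]
is a diffeomorphism.
\end{lem}

\begin{proof}
Since $\psi_{t,c}$ is stress free, the map from real embeddings to weightings is
a submersion at $\psi_{t,c}$. The boundaries of the inner faces are linearly
independent, so $\phi\mapsto(\log\chi_f(\phi))_{f\neq f_0}$ is a submersion
there as well. Near $\psi_{t,c}$, this map is the composition of $\Psi$ with the
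smooth map sending $\phi$ to its normal form. Hence $\Psi$ is a submersion.
Source and target have dimension $N-3$, so $\Psi$ is a local diffeomorphism.

Next, $\Psi$ is proper. Suppose that $\Psi(t^j,c^j)$ converges in the target.
The sum of its coordinates is $\log(1+c^j)$, so $c^j$ tends to some $c>0$. After
passing to a subsequence, $t^j$ tends to a point $t$ in the closure of the
bounded set $X_O$. By \eqref{e:chi}, $\alpha_f(t)>0$ on the inner faces. Hence
all inequalities defining $X_O$ remain strict at $t$, and $t\in X_O$.

A proper local diffeomorphism between nonempty connected manifolds is a covering
map. The target is simply connected, so $\Psi$ is a diffeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:convex}]
By the Reality Lemma, a complex realization of $m$ is congruent to
$v\mapsto\lambda_v\psi_{t,c}(v)$ for some $(t,c)\in X\times(0,\infty)$. It is
therefore stress free, and it is $(2,2)$-rigid by \eqref{e:rigid}. This proves
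Part~2.

Using a scalar congruence, we may assume that $\lambda_{a_0}=1$. The equations
$\lambda_a\lambda_b(1+ct_at_b)=m_{ab}$ on the edges then determine all
$\lambda_v$ and show that they are positive. So the completion
$M_{ab}=\lambda_a\lambda_b(1+ct_at_b)$ is positive and is determined by $(t,c)$.
The ratio $M_{ab_1}/M_{ab_0}$ is a positive constant times $1+ct_a$. Hence
$O(M)$ is the bipolar orientation $O$ with $t\in X_O$. This proves Part~1.

By Lemma~\ref{l:diffeo}, each $X_O\times(0,\infty)$ contains exactly one point
$(t,c)$ with $\chi_f(\psi_{t,c})=\chi_f(m)$ on the inner faces. By
Lemma~\ref{l:faces}, a rescaling of this $\psi_{t,c}$ realizes $m$. This proves
Part~3.
\end{proof}

\section{Arbitrary weightings and flexible quadrangulations}\label{s:count}

We now pass from convex weightings to arbitrary ones. If $\chi_{f_0}(m)\neq1$,
then every congruence class of realizations has exactly one \emph{pinned}
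member, that is, one with $\phi(a_0)=(1,0)$ and $\phi(a_1)=(0,1)$. The pinned
realizations are the solutions of a system of $2N-4$ equations in $2N-4$
unknowns. The \emph{multiplicity} of a completion is its multiplicity as a
solution of this system.

\begin{lem}[Integrality Lemma]\label{l:integral}
Let $\mathcal O$ be a valuation ring with fraction field $\F$, and let $\phi$ be
a pinned realization of $m$ over $\F$. If all $m_{ab}$ and all $\chi_C(m)-1$ are
units of $\mathcal O$, then all coordinates of $\phi$ lie in $\mathcal O$.
\end{lem}

\begin{proof}
Rotate the vectors of side $B$ by a right angle, so that the pairing becomes the
determinant. Write each resulting vector as $\lambda_vp_v$, where
$p_v\in\mathcal O^2$ is nonzero modulo the maximal ideal. Put
$[uv]=\det(p_u,p_v)$, so that $m_{ab}=\lambda_a\lambda_b[ab]$. Let $\bar z_v$ be
the point of the projective line over the residue field defined by $p_v$. Then
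$[uv]$ is a unit if and only if $\bar z_u\neq\bar z_v$.

Since $\phi$ is pinned, the coordinates of $\phi(b_0)$ and $\phi(b_1)$ are the
weights of the outer edges. So we may take $\lambda_v=1$ on the outer face. As
$\chi_{f_0}-1$ is a unit, the four points $\bar z_v$ of that face are distinct.

If $[ab]$ is a unit for every edge, then all $\lambda_v$ are units by
connectivity, and we are done. Otherwise the two ends of some edge have the same
point $\zeta$. Let $W=\{v:\bar z_v=\zeta\}$.

No face has exactly two vertices in $W$. Indeed, by the Pl\"ucker relation,
\[
[ab][a'b']\;:\;[a'b][ab']\;:\;[aa'][bb']\ =\ \chi_f:1:\pm(\chi_f-1),
\]
so these three products have the same valuation. If exactly two vertices were in
$W$, then two of the products would be units and the third would not.

Call a face \emph{dark} if at least three of its vertices are in $W$, and
\emph{light} if at most one is. The faces at the chosen edge are dark, and $f_0$
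is light. The edges between a dark and a light face form a nonempty subgraph with
all degrees even, so they contain a cycle $C$. Each of these edges has exactly
one end in $W$. Hence $W\cap C$ is either $A\cap C$ or $B\cap C$.

The factors $\lambda_v$ cancel in $\chi_C(m)$, which is therefore the alternating
product of the units $[ab]$ along $C$. Modulo the maximal ideal, the vectors
$p_v$ on one side of $C$ are all proportional. So this product reduces to $1$,
and $\chi_C(m)-1$ is not a unit. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:count}]
Let $\Delta\in\Z[m_e:e\in E]$ be the product of all the variables and of the
numerators of all $\chi_C-1$. Put $P=\Z[m_e][1/\Delta]$. Let $P'$ be the
polynomial ring over $\Z$ in the $2N-4$ coordinates of a pinned embedding, with
$\Delta$ inverted after substituting $m_{ab}=\langle\phi(a),\phi(b)\rangle$.
The convex weightings form a nonempty open subset of $\R^E$, and all of them have
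realizations. Hence this substitution is injective, and $P\subseteq P'$.

By the Integrality Lemma, every valuation ring of the fraction field of $P'$ that
contains $P$ also contains $P'$. So $P'$ is integral over $P$
\cite[Theorem 10.4]{Matsumura}, and hence is a finite $P$-module. Both rings are
regular domains. By going-down, corresponding localizations have equal
dimensions, and so $P'$ is flat over $P$ \cite[Theorem 23.1]{Matsumura}. Thus
$P'$ is a projective $P$-module of some constant rank $r$.

A weighting as in the theorem is a homomorphism $P\to\F$, and $P'\otimes_P\F$ is
the coordinate ring of the system for its pinned realizations. So this system has
exactly $r$ solutions, counted with multiplicity.

A solution has multiplicity one if and only if the Jacobian matrix of the system
is invertible there. This matrix is $R(G,\phi)$ without the four columns of
$a_0,a_1$. Trivial motions take arbitrary values at $a_0,a_1$, so those columns
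are combinations of the others. Hence multiplicity one is equivalent to stress
freeness.

Finally, let $m$ be convex. Every cycle has only inner faces on one side, so
$\chi_C(m)\neq1$ by Lemma~\ref{l:faces}. By Theorem~\ref{t:convex}, $m$ has
exactly $\beta(G)$ complex completions, all of multiplicity one. Hence
$r=\beta(G)$.
\end{proof}

\begin{cor}
Let $G$ be a quadrangulation.
\begin{enumerate}
\item[1.] A generic complex weighting has exactly $\beta(G)$ distinct
completions. The completion is unique if and only if $G_A$ is series-parallel.
\item[2.] If $\beta(G)$ is odd, then every real weighting with all
$\chi_C\neq1$ has a real completion.
\item[3.] If a weighting has infinitely many completions, then $\chi_C=1$ for
some cycle $C$.
\end{enumerate}
\end{cor}

\begin{proof}
A generic complex weighting is a regular value, so all multiplicities are one.
By Brylawski \cite{Brylawski}, a loopless connected graph with at least two edges
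and no cut vertex has $\beta$-invariant $1$ exactly when it is series-parallel.
This gives Part~1. Part~2 holds because complex conjugation preserves
multiplicities. Part~3 is immediate from Theorem~\ref{t:count}.
\end{proof}

The following analog of Bricard's line-symmetric octahedron shows the role of
the hypotheses.

\begin{exa}\label{e:cube}
Let $G$ be the graph of the cube, with sides $\{1,\dots,4\}$ and
$\{1',\dots,4'\}$ and edges $ij'$ for $i\neq j$. Take generic vectors
$p_1,\dots,p_4$ in the positive quadrant, and put $\phi(i)=\phi(i')=p_i$. The
Gram matrices of such quadruples form a $7$-dimensional family, while the
weighting prescribes only the six off-diagonal products. So this weighting has a
curve of completions. As Theorem~\ref{t:count} predicts, $\chi_C=1$ for some
cycle, for instance for the hexagon $1\,2'\,3\,1'\,2\,3'$.

No face has $\chi_f=1$, since the $p_i$ are pairwise independent. So the
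condition of Theorem~\ref{t:count} cannot be restricted to faces. Opposite faces
have equal $\chi_f$, because the antipodal map both reverses the orientation and
exchanges the sides. Since $\prod_f\chi_f=1$, for one of the two orientations of
the sphere exactly two faces have $\chi_f<1$. Thus Theorem~\ref{t:convex} fails
if two exceptional faces are allowed instead of one.
\end{exa}

For $d\geq2$ we have no analog of Lemma~\ref{l:steinitz}. So
Theorem~\ref{t:complex} gives the conclusion of \cite[Conjecture 8.2]{KNN} only
for those complexes that admit a suitable position. We leave the following
question open.

\begin{prob}
For $d\geq2$, which balanced $d$-dimensional complexes $K$ admit a function $t$
such that $K_t$ lies on an embedded $2d$-sphere in $\R^{2d+1}$?
\end{prob}

\end{document}
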